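# Staircases and the syzygies of plactic monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generators of the minimal free resolution of the plactic algebra of type $A$ are indexed, with multiplicities, by Young tableaux. We prove that in homological degree $k$, in every rank, their shapes lie inside the staircase $\delta_k=(k,k-1,\dots,1)$, and that $\delta_k$ itself has multiplicity one. Hence the $k$-th Betti number is a polynomial in the rank of degree exactly $k(k+1)/2$. The proof rests on the Koszul property of an $\mathbb N^2$-decorated plactic monoid, generated by rows and columns together. In dimension $3$ we obtain a coherent presentation with the fewest possible cells; its $3$-cells are bigons, squares and $14$-gons. These results carry over to the contraction-free part of type $C$. Finally, we show that the cohomology ring of the plactic monoid of any finite type is an exterior algebra, which in type $A$ was conjectured by Lebed.

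## 1. Introduction

Schensted [Sc] attached a Young tableau to each word over $A_n=\{1<\dots<n\}$, and Knuth [Kn] showed that two words have the same tableau exactly when they are connected by the relations
$$
xzy=zxy\quad(x\le y<z),\qquad yzx=yxz\quad(x<y\le z). \tag{1}
$$
The quotient $Pl(A_n)$ is the plactic monoid of Lascoux and Schützenberger [LS]. Analogues for all semisimple Lie algebras arise from crystals [Ka] and from paths [Li]. A presentation in type $C$ is given in [Lec].

The *syzygy problem* asks for the independent relations among the relations (1), then for the relations among those, and so on. It has been approached through the convergent column presentation of [CGM, BCCL]. Hage and Malbos [HM] applied Squier's theorem [SOK] to it, obtained a coherent presentation with hexagonal $3$-cells, and reduced this to one on Knuth's generators. Meha [M1] determined the shape of the $3$-cells of the column presentation in type $C$ by passing to highest weights, a method generalized in [M2]. Lopatkin [Lo] and Lebed [Leb] used columns to study cohomology. Lebed showed that the Hochschild dimension is infinite for $n\ge3$. She also found an exterior algebra in the cohomology with trivial coefficients, and conjectured that there is nothing else.

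Resolutions built on columns are far from minimal, as they already have $2^n-1$ generators in degree one. In this article we study the minimal resolution, in all degrees. Fix a field $K$. Each tableau $T$ contributes a certain number of generators to degree $k$ of the minimal resolution of $K[Pl(A_n)]$. This number depends only on the shape $\lambda$ of $T$, and we denote it by $b_k(\lambda)$. The letters have shape $\delta_1=(1)$ and the Knuth relations have shape $\delta_2=(2,1)$. Our main result says how this continues.

**Staircase Theorem.** *For every $k\geq1$ and every field $K$,*
$$
b_k(\lambda)=0\ \text{ unless }\lambda\subseteq\delta_k,\qquad\text{and}\qquad b_k(\delta_k)=1 .
$$

The plactic algebra is a degeneration of the enveloping algebra of the free $2$-step nilpotent Lie algebra, see [DP, LP]. In characteristic zero the $k$-th syzygies of that algebra have at most $2k-1$ boxes [JW, Si]. The plactic syzygies are thus much larger than those of the classical algebra.

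The proof has four steps.

1. We decorate a tableau by a pair $(a,b)$ recording that it is a product of $a$ rows and $b$ columns, and show that the resulting monoid has a Koszul algebra.
2. We deduce a bigraded complex which computes the first nonzero syzygy group of a tableau. Each of its two edges, one made of rows and the other of columns, computes the same group.
3. A box outside $\delta_k$ forces a gap between the two edges in degree $k$, and this forces the group to vanish.
4. For the shape $\delta_k$ we compute the group directly on the column edge.

### 1.1. Organisation of the article

Section 2 collects the facts that we use. In Section 3 we introduce the $\mathbb N^2$-decorated plactic monoid $M$. It extends the decoration by empty columns or empty rows of [Leb], which was used in type $C$ in [M1].

**Theorem 3.6.** *The algebra $K[M]$ is Koszul.*

In Section 4 we prove the Staircase Theorem (Theorems 4.3 and 4.4) and derive the size of the minimal resolution.

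**Corollary 4.5.** *The $k$-th Betti number of $K[Pl(A_n)]$ is a polynomial in $n$ with leading term $n^{k(k+1)/2}\big/\prod_{i=1}^k(2i-1)!!$.*

In Section 5 we solve the syzygy problem completely in dimension $3$.

**Theorem 5.5.** *Knuth's presentation extends to a coherent presentation with one $3$-cell for each tableau of shape $(2,2)$, $(3,1,1)$ or $(3,2,1)$. No coherent presentation of $Pl(A_n)$, on any generating set, has fewer cells in any dimension.*

For $n=3,4,5$ this gives $20$, $120$ and $456$ cells of dimension $3$, where the column presentation has $42$, $621$ and $6893$ [HM]. The closest antecedent of the bound of six letters is Roberts' local characterization [Ro] of Assaf's dual equivalence graphs [As].

In Section 6 we transfer these results to contraction-free words in type $C$. We then prove Lebed's conjecture, in all types.

**Theorem 6.2.** *The plactic monoid of a finite type of rank $l$ has cohomological dimension $l$, and its cohomology ring with trivial coefficients is an exterior algebra on $l$ generators.*

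We do not determine $b_k(\lambda)$ for $\lambda\subsetneq\delta_k$ and $k\ge4$, nor the syzygies that involve the contraction relations of type $C$.

## 2. Preliminary notions

### 2.1. Tableaux

We identify elements of $Pl(A_n)$ with semistandard tableaux, so that $UV$ is obtained by row-inserting a word for $V$ into $U$. We write $\operatorname{sh}T$ for the shape of $T$, $|T|$ for its number of boxes, and $\lambda'$ for the transpose of $\lambda$. The box $(i,j)$ lies in row $i$ and column $j$, with rows numbered downwards.

A *row* is a weakly increasing word and a *column* is a strictly decreasing word. The empty word $\epsilon$ is both. A row or column is the only word in its plactic class. Subwords need not be consecutive. We use three facts from [Fu, §§3.1, 5.1].

* **(P1)** In any word for $T$, the maximal length of a weakly increasing subword is the number of columns of $T$. The maximal length of a strictly decreasing subword is the number of rows.
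* **(P2)** If $\operatorname{sh}T=\lambda$, the number of factorizations $T=UV$ with $\operatorname{sh}U=\mu$ and $\operatorname{sh}V=\nu$ is the Littlewood–Richardson coefficient $c^\lambda_{\mu\nu}$. In particular, if $V$ is a row (a column), then $\lambda/\mu$ is a horizontal (a vertical) strip. If $\lambda/\mu$ is a translate of a Young diagram $\nu$, there is exactly one factorization with $\operatorname{sh}U=\mu$, and it has $\operatorname{sh}V=\nu$.
* **(P3)** Insert a word $v=v_1\cdots v_m$ into a tableau and write $i$ in the box created by $v_i$. Read the resulting skew tableau by rows, from bottom to top and from left to right. The tableau of this word has the same shape as the tableau of $v$.

### 2.2. Products of two columns or two rows

For columns $c,c'$ the tableau $cc'$ has at most two columns. Call them $d,d'$, allowing them to be empty, and set $\sigma(c,c')=(d,d')$. The pair $(c,c')$ is *standard* if $\sigma$ fixes it. A pair with $|c|<|c'|$ is never standard. The following is in [Leb]; see also [Lo, HM].

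* **(P4)** The column $d'$ is a subword of $c'$. Thus $|d|>|c|$ unless $(c,c')$ is standard. The maps $\sigma_i$, which apply $\sigma$ in positions $i,i+1$ of a sequence of columns, are idempotent and satisfy the braid relations.

Reversing a word and replacing each $x$ by $n+1-x$ defines an anti-automorphism of $Pl(A_n)$ that preserves rows. When a row is inserted into a row $r$, the second row of the result is a subword of $r$. Applying the anti-automorphism gives:

* **(P5)** For rows $r,r'$ we have $rr'=ss'$ with $s,s'$ rows, where $s'$ is a subword of $r'$ and $|s|$ is the number of columns of $rr'$.

### 2.3. Crystal structure

The Kashiwara operators $e_i,f_i$ are mutually inverse partial maps on words. They commute with Knuth moves and preserve the position of each move, see [LLT]. Hence they act on sequences of tableaux, compatibly with the multiplication of adjacent entries. They connect any two tableaux of the same shape.

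The tableau of highest weight has its $i$-th row filled with the letter $i$. A word is of *lowest weight* if, for all $i<n$, each prefix contains at least as many letters $i+1$ as letters $i$. This property depends only on the tableau of the word, and the shape is then the reversed content.

### 2.4. Syzygies

For $T\in Pl(A_n)$, let $F(T)$ be the complex of $K$-vector spaces whose basis in degree $k$ consists of the sequences $[T_1|\cdots|T_k]$ of nonempty tableaux with product $T$. Its differential is
$$
[T_1|\cdots|T_k]\longmapsto\sum_{i=1}^{k-1}(-1)^i[T_1|\cdots|T_iT_{i+1}|\cdots|T_k].
$$
Put $\operatorname{Syz}_k(T)=H_k(F(T))$. The sum of the $F(T)$ is the normalized bar complex, so
$$
\operatorname{Tor}_k^{K[Pl(A_n)]}(K,K)=\bigoplus_T\operatorname{Syz}_k(T),
$$
where nonempty tableaux act on $K$ by zero. The dimension $\beta_k(n)$ of this space is the $k$-th *Betti number*. It is the rank of the $k$-th term in the minimal free resolution of $K$, and also in that of $K[Pl(A_n)]$ as a bimodule.

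Enlarging the alphabet does not change $F(T)$, and the Kashiwara operators identify the complexes of tableaux of equal shape. So $b_k(\lambda):=\dim\operatorname{Syz}_k(T)$ depends only on $\lambda=\operatorname{sh}T$ and on $K$. This is the reduction principle of [M1, M2].

### 2.5. Coherent presentations

Let $\Sigma$ be a presentation of $Pl(A_n)$. Let $G_\Sigma(T)$ be the graph whose vertices are the words representing $T$ and whose edges are the rewriting steps. Two steps on disjoint factors of a word span a *Peiffer square*. A closed path $\alpha$ has *translates* $u\alpha v$, called *proper* if the word $uv$ is nonempty.

A set of closed paths, called $3$-*cells*, makes $\Sigma$ *coherent* if every $G_\Sigma(T)$ becomes simply connected when discs are attached along the Peiffer squares and the translates of the $3$-cells. By Squier's theorem [SOK], the confluence diagrams of the critical branchings of a convergent presentation have this property.

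By [GM, §5], a polygraphic resolution of a monoid yields a free bimodule resolution of its algebra with one generator for each cell. A coherent presentation yields the terms of degree at most $3$ of such a resolution. In both cases the number of $k$-cells is therefore at least $\beta_k(n)$.

## 3. The $\mathbb N^2$-decorated plactic monoid

### 3.1. Definition, and tails

For $a,b\in\mathbb N$ let
$$
H(a,b)=\{(i,j)\mid i\le a\text{ or }j\le b\}
$$
be the hook of [BR]. A Young diagram lies in $H(a,b)$ exactly when it does not contain the box $(a+1,b+1)$.

**Definition 3.1.** Let
$$
M=\{(T,a,b)\in Pl(A_n)\times\mathbb N^2\mid \operatorname{sh}T\subseteq H(a,b)\}.
$$
For $m=(T,a,b)$ put $\operatorname{sh}m=\operatorname{sh}T$, $|m|=|T|$ and $\deg m=(a,b)$. The *total degree* of $m$ is $a+b$.

We call the elements of degree $(1,0)$ the *rows* of $M$, and those of degree $(0,1)$ its *columns*. Thus a word of length at most one gives both a row and a column, and these are distinct. Products are taken in $Pl(A_n)\times\mathbb N^2$, and degrees are compared componentwise.

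**Lemma 3.2.** *Let $m\in M$ and $\mathbf d\le\deg m$. Among the factorizations $m=m'u$ with $m',u\in M$ and $\deg u=\mathbf d$, exactly one has $|u|$ minimal. It is characterized by*
$$
\operatorname{sh}m'=\operatorname{sh}m\cap H(\deg m-\mathbf d).
$$

*Proof.* Let $\mu$ be the right-hand side. Every such factorization has $\operatorname{sh}m'\subseteq\mu$. The skew diagram $\operatorname{sh}m/\mu$ is the translate by $\deg m-\mathbf d$ of a Young diagram contained in $H(\mathbf d)$. By (P2), exactly one factorization has $\operatorname{sh}m'=\mu$. ∎

We call this $u$ the *tail* $\tau_{\mathbf d}(m)$, and write $\rho=\tau_{(1,0)}$ and $\gamma=\tau_{(0,1)}$.

By the lemma, every element of $M$ is a product of rows and columns. By the strip condition in (P2), $M$ is stable under right multiplication by rows and columns. Hence $M$ is a monoid, which we call the $\mathbb N^2$-*decorated plactic monoid*. For $m,m_1\in M$ and $\mathbf d'\le\mathbf d\le\deg m$ we have
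$$
|\tau_{\mathbf d}(m_1m)|\le|\tau_{\mathbf d}(m)|,\qquad \tau_{\mathbf d'}(\tau_{\mathbf d}(m))=\tau_{\mathbf d'}(m). \tag{2}
$$
The inequality follows from minimality. In the equality, both sides are right factors of $m$ of degree $\mathbf d'$, and the size of each is the number of boxes of $\operatorname{sh}m$ outside $H(\deg m-\mathbf d')$.

### 3.2. Local ideals

For $u\in M$ put
$$
J_u=\{m\in M\mid |\tau_{\deg u}(mu)|<|u|\}.
$$
By (2) this is a left ideal of $M$, possibly empty. If $m\notin J_u$, then $m\cdot u$ is the factorization of Lemma 3.2. That lemma gives
$$
m\in J_u\iff \operatorname{sh}(mu)/\operatorname{sh}m\ \text{ meets }H(\deg m). \tag{3}
$$
In particular, a column $c$ lies in $J_u$ if and only if $cu$ has more than $|c|$ rows. A row $r$ lies in $J_u$ if and only if $ru$ has more than $|r|$ columns.

**Definition 3.3.** A left ideal $J\subseteq M$ is *local* if:

* (a) the set of columns in $J$ and the set of rows in $J$ are each closed under taking subwords;
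* (b) for each $m\in J$, at least one of $\gamma(m)$, $\rho(m)$ is defined and lies in $J$.

For example, $M\setminus\{1\}$ is local.

**Lemma 3.4.** *Every $J_u$ is local.*

*Proof.* (a) Let $c\in J_u$ be a column and let $c'$ be a subword of $c$. By (P1), the word $cu$ has a strictly decreasing subword longer than $|c|$. Deleting $|c|-|c'|$ letters leaves one longer than $|c'|$, so $c'\in J_u$. The same argument applies to rows.

(b) Let $m\in J_u$ have degree $(a,b)$. By (3), some box $B$ of $\operatorname{sh}(mu)/\operatorname{sh}m$ lies in $H(a,b)$.

Suppose that $B$ lies in one of the first $b$ columns. Then $b\ge1$, and we write $m=m'\gamma(m)$ and $p=|\gamma(m)|$. Insert $\gamma(m)$, followed by a word for $u$, into the tableau of $m'$, and number the new boxes as in (P3). The numbers $1,\dots,p$ occupy $(a+1,b),\dots,(a+p,b)$, and $B$ receives a number $e>p$. If $p>0$, then $(a+p,b)\in\operatorname{sh}m$, so $B$ lies below row $a+p$. In all cases the reading word contains the subword $e,p,\dots,1$. By (P1) and (P3), $\gamma(m)u$ has more than $p$ rows. Thus $\gamma(m)\in J_u$.

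Otherwise $B$ lies in one of the first $a$ rows. Write $m=m'\rho(m)$ and $p=|\rho(m)|$, and insert $\rho(m)u$. Now $1,\dots,p$ occupy $(a,b+1),\dots,(a,b+p)$. If $p>0$, then $B$ lies to the right of column $b+p$ and weakly above row $a$. The reading word contains $1,\dots,p,e$, so $\rho(m)\in J_u$. ∎

**Lemma 3.5.** *Let $m\in M$. For each column $c$, the column $\gamma(mc)$ is a subword of $c$. For each row $r$, the row $\rho(mr)$ is a subword of $r$.*

*Proof.* We use induction on $|c|$. If $m\notin J_c$, then $\gamma(mc)=c$. Otherwise Lemma 3.4 gives $m=m'g$, where $g\in J_c$ is a row or a column. It suffices to write $gc=g'c'$ in $M$ with $c'$ a column that is a proper subword of $c$. Indeed, $\gamma(mc)=\gamma(m'g'c')$ is then a subword of $c'$ by induction.

If $g$ is a column, take $(g',c')=\sigma(g,c)$. Since $g\in J_c$, we have $|g'|>|g|$, and (P4) applies. If $g$ is a row, then $gc$ has a weakly increasing subword longer than $g$. This subword uses at most one letter of $c$, so $gx$ is a row for some letter $x$ of $c$. The same then holds for the first letter of $c$, which is the largest, and we move this letter from $c$ to $g$.

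For a row $r$ the induction is the same. If $g\in J_r$ is a row, we use (P5). If $g\in J_r$ is a column, then $gx$ is a column for some letter $x$ of $r$. The same then holds for the first letter of $r$, which is the smallest, and we move this letter to $g$. ∎

### 3.3. The Koszul property

Grade $R=K[M]$ by total degree. In this subsection $K$ is the module on which $M\setminus\{1\}$ acts by zero. The argument is a variant of the method of Koszul filtrations [CTV].

**Theorem 3.6.** *The algebra $R$ is Koszul, that is, $\operatorname{Tor}^R_p(K,K)$ is concentrated in total degree $p$.*

*Proof.* For a graded left module $N$, let $t_p(N)$ be the supremum of the degrees in which $\operatorname{Tor}_p^R(K,N)\ne0$, or $-\infty$ if there are none. We show by induction on $p$ that
$$
t_p(R/KJ)\le p\quad\text{for every local left ideal }J. \tag{4}
$$
For $J=M\setminus\{1\}$ this proves the theorem, because the $p$-th term of the normalized bar complex vanishes in degrees below $p$. The case $p=0$ is clear, so let $p\ge1$.

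Let $J^c$ be the set of $m$ for which $\gamma(m)$ is defined and lies in $J$. Define $J^r$ in the same way with $\rho$. By (b) we have $J=J^c\cup J^r$. If $m=m'\gamma(m)\in J^c$ and $m_1\in M$, then $\gamma(m_1m)$ is a subword of $\gamma(m)$ by Lemma 3.5, and so it lies in $J$ by (a). Hence $J^c$ is a left ideal, and likewise $J^r$.

Let $(L,\mathbf d)$ be one of
$$
(J^c,(0,1)),\qquad (J^r,(1,0)),\qquad (J^c\cap J^r,(1,1)).
$$
By (2), an element $m$ lies in $L$ if and only if $\deg m\ge\mathbf d$ and $\tau_{\mathbf d}(m)\in L$. Again by (2), the sets $L_s=\{m\in L\mid|\tau_{\mathbf d}(m)|\le s\}$ are left ideals. They exhaust $L$, and $L_{-1}$ is empty.

Let $u\in L$ have degree $\mathbf d$ and size $s$. The map $m\mapsto mu$ sends $J_u$ into $L_{s-1}$. By Lemma 3.2 it sends $M\setminus J_u$ bijectively onto the set of elements with tail $u$. Therefore
$$
KL_s/KL_{s-1}\cong\bigoplus_u R/KJ_u ,
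$$
with degrees shifted by the total degree of $\mathbf d$. The $J_u$ are local, and Tor commutes with direct limits. The induction hypothesis thus gives
$$
t_{p-1}(KJ^c)\le p,\qquad t_{p-1}(KJ^r)\le p,\qquad t_{p-2}(K(J^c\cap J^r))\le p .
$$
The exact sequence
$$
0\to K(J^c\cap J^r)\to KJ^c\oplus KJ^r\to KJ\to0
$$
now yields $t_{p-1}(KJ)\le p$. Since $\operatorname{Tor}_p^R(K,R/KJ)$ embeds in $\operatorname{Tor}^R_{p-1}(K,KJ)$, we obtain (4). ∎

## 4. The shapes of the syzygies

### 4.1. A bigraded complex

Let $M_r$ and $M_c$ be the submonoids of $M$ formed by the elements of degrees $(a,0)$ and $(0,b)$ respectively. Let $M'$ be any of $M$, $M_r$, $M_c$. Define a character by $\chi(m)=1$ if $|m|=0$, and $\chi(m)=0$ otherwise.

The groups $\operatorname{Tor}^{K[M']}(K_\chi,K_\chi)$ are computed by the normalized bar complex $B(M')$. Its basis consists of the sequences $[m_1|\cdots|m_p]$ with $m_i\in M'\setminus\{1\}$, and
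$$
\partial[m_1|\cdots|m_p]=\chi(m_1)[m_2|\cdots|m_p]+\sum_{i=1}^{p-1}(-1)^i\mu_i[m_1|\cdots|m_p]+(-1)^p\chi(m_p)[m_1|\cdots|m_{p-1}],
$$
where $\mu_i$ multiplies the entries $i$ and $i+1$. Every nonzero term preserves the tableau of $m_1\cdots m_p$, so $B(M')=\bigoplus_TB(M',T)$.

Consider the span of the sequences of $a$ rows and $b$ columns, in any order, with product $(T,a,b)$. Let $W_{a,b}(T)$ be the subspace killed by every $\mu_i$. Only the two outer terms of $\partial$ act on it, and their values are again killed by every $\mu_i$. Hence
$$
\partial W_{a,b}(T)\subseteq W_{a-1,b}(T)\oplus W_{a,b-1}(T).
$$
We obtain subcomplexes $W(M',T)\subseteq B(M',T)$, namely
$$
W(M,T)=\bigoplus_{a,b}W_{a,b}(T),\quad W(M_r,T)=\bigoplus_aW_{a,0}(T),\quad W(M_c,T)=\bigoplus_bW_{0,b}(T).
$$
These are Koszul complexes in the sense of [Pr]. Since $M$ is a monoid,
$$
W_{a,b}(T)=0\quad\text{if }(a+1,b+1)\in\operatorname{sh}T. \tag{5}
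$$

**Proposition 4.1.** *The inclusion $W(M',T)\subseteq B(M',T)$ is a quasi-isomorphism.*

*Proof.* Filter both complexes by the total degree of $m_1\cdots m_p$. The outer terms of $\partial$ lower this degree. For $M'=M$, the associated graded complex of $B(M')$ is therefore the bar complex computing the Tor groups of Theorem 3.6. For $M_r$ and $M_c$ it is the summand of that complex in degrees $(a,0)$, respectively $(0,b)$.

By Theorem 3.6, its $p$-th homology lies in total degree $p$. There the sequences consist of rows and columns, there are no boundaries, and the $\mu_i$ take values in independent summands. So the part of this homology belonging to $T$ is exactly $W(M',T)$. The inclusion is thus a quasi-isomorphism on associated graded complexes. The filtration is exhaustive and bounded below, and the claim follows. ∎

**Proposition 4.2.** *Suppose that $\operatorname{Syz}_j(T)=0$ for all $j<k$. Then forgetting the decoration induces an isomorphism $H_k(W(M',T))\cong\operatorname{Syz}_k(T)$ for each of the three monoids $M'$.*

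*Proof.* Put $s=2$ if $M'=M$, and $s=1$ otherwise. Those of the empty row and the empty column that lie in $M'$ are central and act by $1$ on $K_\chi$. Inverting them turns $K[M']$ into $K[Pl(A_n)\times\mathbb Z^s]$.

Central localization does not change Tor between modules on which the inverted elements act invertibly. Hence $B(M')\to B(Pl(A_n)\times\mathbb Z^s)$ is a quasi-isomorphism, and it respects the decomposition by $T$. By the Eilenberg–Zilber theorem, the $T$-summand of the target is equivalent to the tensor product of $F(T)$ with the bar complex of the group $\mathbb Z^s$. Thus
$$
H_k(B(M',T))\cong\bigoplus_j\operatorname{Syz}_{k-j}(T)\otimes\Lambda^j(K^s),
$$
and the forgetful map is the projection onto the term $j=0$. The other terms vanish by hypothesis. We conclude by Proposition 4.1. ∎

### 4.2. Vanishing outside the staircase

**Theorem 4.3.** *If $b_k(\lambda)\ne0$, then $\lambda\subseteq\delta_k$.*

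*Proof.* Let $\operatorname{sh}T=\lambda$. The staircases increase with $k$, so we may take $k$ minimal with $\operatorname{Syz}_k(T)\neq0$. Fix a nonzero class $\xi\in\operatorname{Syz}_k(T)$.

By Proposition 4.2 for $M_r$ and $M_c$, the class $\xi$ is represented by a cycle $z\in W_{k,0}(T)$ and by a cycle $z'\in W_{0,k}(T)$. By the same proposition for $M$, we have $z-z'=\partial w$ for some $w$ of total degree $k+1$ in $W(M,T)$.

Suppose that $\lambda\not\subseteq\delta_k$. Then $\lambda$ contains a box $(a+1,b+1)$ with $a+b=k$, and $W_{a,b}(T)=0$ by (5). Since $z$ and $z'$ are nonzero, we have $0<a<k$.

Let $w^+$ be the sum of the components of $w$ with first degree greater than $a$. The components of $\partial w^+$ have first degree at least $a$, and those of $\partial(w-w^+)$ have first degree at most $a$. As $W_{a,b}(T)=0$, both inequalities are strict. Comparing the components of first degree greater than $a$ in $z-z'=\partial w$ gives $z=\partial w^+$. Hence $\xi=0$, a contradiction. ∎

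### 4.3. The staircase syzygy

**Theorem 4.4.** *For all $k\ge1$ we have $b_k(\delta_k)=1$.*

*Proof.* Take $n=k$, and put
$$
c_j=k\,(k-1)\cdots(k-j+1),\qquad C_0=(c_1,\dots,c_k),\qquad T=c_1\cdots c_k .
$$
This word is of lowest weight and contains each letter $i$ exactly $i$ times, so $\operatorname{sh}T=\delta_k$.

Let $V$ be the vector space with basis the columns, including $\epsilon$. Write $W_p(U)=W_{0,p}(U)$ and $W_p=\bigoplus_UW_p(U)\subseteq V^{\otimes p}$. By (5) we have $W_{k-1}(T)=0$. Theorem 4.3 and Proposition 4.2 then give
$$
\operatorname{Syz}_k(T)\cong W_k(T)/\partial W_{k+1}(T).
$$

*Step 1: a spanning set.* The product $cc'$ and the pair $\sigma(c,c')$ determine each other, so $W_p=\bigcap_i\ker\sigma_i$. By (P4), each permutation $w\in S_p$ defines an operator $\sigma_w$ through any reduced expression. Consider the antisymmetrizer
$$
\Omega_p=\sum_{w\in S_p}\operatorname{sgn}(w)\,\sigma_w .
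$$
Pairing $w$ with $s_iw$, or with $ws_i$, shows that $\sigma_i\Omega_p=\Omega_p\sigma_i=0$. Moreover $\Omega_p$ is the identity on $W_p$. Hence $W_p(T)$ is spanned by the vectors $\Omega_pC$, where $C$ runs over the sequences of $p$ columns with product $T$. Such a vector is zero if $C$ has a standard adjacent pair.

We compare sequences by the lexicographic order on their vectors of lengths. By (P4), $\sigma_i$ strictly increases any sequence that it does not fix. No adjacent pair of $C_0$ is standard, so $C_0$ has coefficient $1$ in $\Omega_kC_0$.

*Step 2: $b_k(\delta_k)\ge1$.* Let $(x_c)$ be the basis of $V^*$ dual to the columns. Then $E=\bigoplus_pW_p^*$ is the algebra generated by the $x_c$, subject to one relation
$$
\sum_{cc'=U}x_cx_{c'}=0 \tag{6}
$$
for each tableau $U$ with at most two columns. On $W_p^*$ the transpose of $\partial$ is $Dy=x_\epsilon y-(-1)^pyx_\epsilon$, so $D$ is a graded derivation of $E$. Put $\Pi_j=x_{c_1}\cdots x_{c_j}$. By Step 1 we have $\Pi_k(\Omega_kC_0)=1$. It therefore suffices to prove that $D\Pi_k=0$.

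We first show by induction on $j$ that
$$
\Pi_jx_{c_a}=0\qquad(1\le a\le j\le k). \tag{7}
$$
Let $c_jc_a=dd'$ be a factorization into two columns. This tableau is of lowest weight, so $d$ is as well. The letter $k$ occurs twice, so $d\ne\epsilon$. Hence $d=c_m$ for some $m\geq 1$. Comparing contents shows that $m\le j$, and that $d'=c_a$ if $m=j$.

By (6), $x_{c_j}x_{c_a}$ is thus a linear combination of products $x_{c_m}x_{d'}$ with $1\le m<j$. For $j=1$ there are no such products. For $j>1$ each is annihilated on the left by $\Pi_{j-1}$, by induction. This proves (7).

Relation (6) for $U=c_j$ gives $Dx_{c_j}=-\sum_{a=1}^{j-1}x_{c_a}x_{c_j\setminus c_a}$. By (7) we get $\Pi_{j-1}Dx_{c_j}=0$ for all $j$. The Leibniz rule now yields $D\Pi_k=0$.

*Step 3: $b_k(\delta_k)\le1$.* Let $C=(d_1,\dots,d_k)$ have product $T$. We show, by descending induction on its vector of lengths, that
$$
\Omega_kC\in K\,\Omega_kC_0+\partial W_{k+1}(T).
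$$
We may assume that no adjacent pair of $C$ is standard. Put $d_0=\epsilon$.

Suppose that $|d_j|\le|d_{j-1}|+1$ for all $j$. Then $|d_j|\le j$, and equality holds because $|T|=k(k+1)/2$. So $d_k=c_k$. This uses the only letter $1$, so $d_{k-1}=c_{k-1}$. Continuing in this way we get $C=C_0$.

Otherwise choose $j$ with $|d_j|\ge|d_{j-1}|+2$. Write $d_j=d'x$, where $x$ is the last and smallest letter, and put
$$
\widehat C=(d_1,\dots,d_{j-1},d',x,d_{j+1},\dots,d_k),\qquad \widehat C_i=\sigma_k\cdots\sigma_{i+1}\sigma_i\widehat C\quad(1\le i\le k+1),
$$
so that $\widehat C_{k+1}=\widehat C$. The first entry of $\widehat C$ is nonempty and no $\sigma_i$ shortens it. Hence the first outer term of $\partial$ vanishes on $\Omega_{k+1}\widehat C$. Decomposing $S_{k+1}$ into cosets of $S_k$ gives
$$
\partial\,\Omega_{k+1}\widehat C=\sum_{i=1}^{k+1}(-1)^i\,\Omega_k\,(\mathrm{id}^{\otimes k}\otimes\chi)\,\widehat C_i , \tag{8}
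$$
which is an instance of the braided differential of [Leb]. The $i$-th term vanishes unless $\widehat C_i$ ends with $\epsilon$. There are three cases.

* Let $i>j$. Since $T$ has $k$ columns, (P1) provides letters $y_1\le\dots\le y_k$ with $y_h$ in $d_h$, and $x\le y_j$. So the entries of $\widehat C$ in positions $i,\dots,k+1$ have a product with $k+2-i$ columns. None of the entries of $\widehat C_i$ in these positions can be empty, and the term vanishes.
* Let $i=j$. Then $\widehat C_j=(d_1,\dots,d_k,\epsilon)$, and the term is $\pm\Omega_kC$.
* Let $i<j$. The pair of $\widehat C$ in positions $i,i+1$ is not standard; for $i=j-1$ this is because $|d'|>|d_{j-1}|$. So $\widehat C_i$ begins with $d_1,\dots,d_{i-1}$, followed by a column longer than $d_i$. The term is zero or is covered by the induction hypothesis.

Equation (8) therefore completes the induction. ∎

**Corollary 4.5.** *For each $k\ge1$, the Betti number $\beta_k(n)$ is a polynomial in $n$, and*
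$$
\beta_k(n)=\frac{n^{k(k+1)/2}}{\prod_{i=1}^k(2i-1)!!}+\text{terms of lower degree}.
$$
*Every polygraphic resolution of $Pl(A_n)$ has at least this many $k$-cells.*

*Proof.* By Theorem 4.3, $\beta_k(n)=\sum_{\lambda\subseteq\delta_k}b_k(\lambda)\,s_\lambda(1^n)$. By the hook-content formula, $s_\lambda(1^n)$ is a polynomial of degree $|\lambda|$ whose leading coefficient is the inverse of the product of the hook lengths. The row of $\delta_k$ of length $i$ has hook lengths $1,3,\dots,2i-1$. Now apply Theorem 4.4 and §2.5. ∎

## 5. A minimal coherent presentation for $Pl(A_n)$

The Staircase Theorem is homological, whereas coherence concerns fundamental groups. In this section we compute these groups directly.

### 5.1. Reduction to three shapes

Write $G(T)$ for the graph of $T$ in Knuth's presentation (1). Let $X(T)$ be obtained from $G(T)$ by attaching discs along the Peiffer squares and along all proper translates of closed paths. Put $\pi(T)=\pi_1(X(T))$.

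**Lemma 5.1.** *A set of closed paths makes Knuth's presentation coherent if and only if, for every $T$, its members in $G(T)$ normally generate $\pi(T)$.*

*Proof.* The condition is necessary, since attaching further discs preserves simple connectivity. For sufficiency we use induction on $|T|$. All closed paths over smaller tableaux are null-homotopic modulo Peiffer squares and translates of the given $3$-cells. The same then holds for their translates in $G(T)$, and the condition on $\pi(T)$ accounts for the remaining closed paths. ∎

**Lemma 5.2.** *The group $\pi(T)$ depends only on $\lambda=\operatorname{sh}T$. Writing it $\pi(\lambda)$, we have $\pi(\lambda)\cong\pi(\lambda')$.*

*Proof.* Label each Knuth move by the position of the first of its three letters. Peiffer squares come from labels that differ by at least $3$. Proper translates are the closed paths that avoid the label $1$ or avoid the label $|T|-2$. So $X(T)$ is determined by the labelled graph, which the Kashiwara operators preserve.

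If $T$ has distinct letters, reversing words transposes $T$ [Sc]. It preserves Knuth moves and reverses the order of the labels. This gives the second assertion. ∎

**Proposition 5.3.** *The group $\pi(\lambda)$ is trivial unless $\lambda$ is $(2,2)$, $(3,1,1)$ or $(3,2,1)$.*

*Proof.* The column presentation has the nonempty columns as generators. It rewrites a nonstandard pair $cc'$ to $\sigma(c,c')$, omitting $\epsilon$, and it is convergent [CGM, BCCL]. Its critical branchings are the *critical triples*, that is, the triples of nonempty columns in which both adjacent pairs are nonstandard. We claim that $\pi(T)=1$ if $T$ is not the product of a critical triple.

Choose a path of Knuth moves realizing each column rule. This defines a map $\Phi$ from column paths to Knuth paths. Choose also a column path realizing each Knuth relation, which defines a map $\Psi$ in the other direction. The Knuth graph of a tableau of shape $(2,1)$ is a single edge, so any closed path $\alpha$ in $G(T)$ is homotopic to $\Phi\Psi\alpha$.

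By Squier's theorem and the assumption on $T$, the path $\Psi\alpha$ is null-homotopic modulo Peiffer squares and proper translates. The map $\Phi$ takes proper translates to proper translates, and Peiffer squares to boundaries of grids of Peiffer squares. Hence $\alpha$ is trivial in $\pi(T)$, which proves the claim.

Now let $T$ be of highest weight. If $\lambda_1\ge4$, then $T$ is not a product of three columns. By Lemma 5.2 we may therefore assume $\lambda\subseteq(3,3,3)$.

Suppose that $\lambda_1=3$ and that $T$ is a product of three columns. If $\lambda_2=3$, all three belong to $\{21,321\}$. If $\lambda_3=0$, all three belong to $\{1,21\}$. In either set the only nonstandard pair is the shorter column followed by the longer one, so there is no critical triple.

After removing these shapes and their transposes, there remain $(3,1,1)$, $(3,2,1)$ and the shapes inside $(2,2)$. For $|\lambda|\le3$ the graph $G(T)$ is a point or an edge. ∎

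### 5.2. The generating $3$-cells

At highest weight we define three closed paths, with edges labelled as in Lemma 5.2. For the shape $(2,2)$ we take the bigon
$$
2211\overset{1}{\leftrightarrow}2121\overset{2}{\leftrightarrow}2211 .
$$
For $(3,1,1)$ we take the square
$$
31211\overset{1}{\leftrightarrow}13211\overset{3}{\leftrightarrow}13121\overset{1}{\leftrightarrow}31121\overset{3}{\leftrightarrow}31211 .
$$
For $(3,2,1)$ we take the $14$-gon
$$
\begin{aligned}
322111&\overset{1}{\leftrightarrow}232111\overset{3}{\leftrightarrow}231211\overset{1}{\leftrightarrow}213211\overset{4}{\leftrightarrow}213121\overset{3}{\leftrightarrow}211321\\
&\overset{1}{\leftrightarrow}121321\overset{2}{\leftrightarrow}123121\overset{4}{\leftrightarrow}123211\overset{2}{\leftrightarrow}132211\overset{1}{\leftrightarrow}312211\\
&\overset{3}{\leftrightarrow}312121\overset{2}{\leftrightarrow}321121\overset{4}{\leftrightarrow}321211\overset{2}{\leftrightarrow}322111 .
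\end{aligned}
$$
For any tableau $T$ of one of these shapes, let $\alpha_T$ be the closed path in $G(T)$ obtained from the displayed one by Kashiwara operators.

**Proposition 5.4.** *For these three shapes, $\pi(T)$ is infinite cyclic, generated by $\alpha_T$.*

*Proof.* We may take $T$ of highest weight. The three graphs have $2$, $6$ and $16$ vertices, the numbers of standard tableaux of these shapes.

For $(2,2)$ the graph is the bigon. For $(3,1,1)$ it is the square together with the pendant edges $32111\leftrightarrow31211$ and $13121\leftrightarrow11321$. In both cases there are no Peiffer squares, and the only cycle uses both extreme labels. So $\pi(T)=\pi_1(G(T))$.

For $(3,2,1)$, inspecting the four positions in each word shows that $G(T)$ consists of the $14$-gon and the following:

* edges parallel to its $3$rd, $7$th, $11$th and $14$th edges, with labels $2,3,4,3$;
* the vertex $231121$, joined to $231211$ by the label $4$ and to $213121$ by the labels $1$ and $2$;
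* the vertex $132121$, joined to $312121$ by the label $1$ and to $132211$ by the labels $3$ and $4$.

There are thus six bigons, all of them proper translates, and two Peiffer squares, one through each extra vertex. Filling these eight cycles gives a complex that deformation retracts onto the $14$-gon.

The first and thirteenth edges of the $14$-gon, with labels $1$ and $4$, lie on none of the eight cycles. So the class of a closed path is its signed number of passages through either edge. Every proper translate avoids one of them, and is therefore already null-homotopic. ∎

**Theorem 5.5.** *Knuth's presentation, together with the $3$-cells $\alpha_T$ for $T$ of shape $(2,2)$, $(3,1,1)$ or $(3,2,1)$, is a coherent presentation of $Pl(A_n)$. The number of its $3$-cells is*
$$
\beta_3(n)=\frac{n^2(n^2-1)}{12}+\frac{n(n^2-1)(n^2-4)}{20}+\frac{n^2(n^2-1)(n^2-4)}{45}.
$$
*No coherent presentation of $Pl(A_n)$ has fewer cells in any of the dimensions $1,2,3$.*

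*Proof.* Coherence follows from Lemma 5.1 and Propositions 5.3 and 5.4. The displayed sum counts the tableaux of the three shapes. By §2.5 it remains to show that $b_k(\lambda)\geq1$ for each shape $\lambda$ indexing $k$-cells. For $\delta_1,\delta_2,\delta_3$ this is Theorem 4.4.

For the other two shapes we take Euler characteristics of the complexes $F(T)$. Littlewood's identities [Ma, I.5, Examples 4 and 9] give
$$
\sum_{k,\lambda}(-1)^kb_k(\lambda)s_\lambda=\Big(\sum_\lambda s_\lambda\Big)^{-1}=\sum_{\lambda=\lambda'}(-1)^{(|\lambda|+d(\lambda))/2}s_\lambda ,
$$
where $d(\lambda)$ is the number of diagonal boxes. For $(2,2)$ and $(3,1,1)$ the coefficient is $-1$, so $b_k(\lambda)\ne0$ for some odd $k\le5$.

Theorem 4.3 excludes $k=1$. The differential of $F(T)$ is injective in degree $|T|$, since a tableau with two boxes has only one word. This excludes $k=5$. Hence $b_3(\lambda)\ge1$. ∎

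## 6. Plactic monoids of other types

In this section we use Kashiwara's convention for tensor products, as in [Lec, M1].

### 6.1. Contraction-free words in type $C$

Lecouvey's presentation of $Pl(C_n)$ [Lec] has length-preserving relations $R_1,R_2$, which commute with the Kashiwara operators, and contraction relations $R_3$. The elements of $Pl(C_n)$ are the symplectic tableaux. Call a word for such a tableau $T$ *contraction-free* if its length is $|T|$. Call a factorization $T=T_1\cdots T_k$ *contraction-free* if $\sum|T_i|=|T|$.

**Corollary 6.1.** *Let $T\in Pl(C_n)$ have shape $\lambda$.*

1. *The complex of contraction-free factorizations of $T$ has $k$-th homology of dimension $b_k(\lambda)$. In particular it satisfies the Staircase Theorem.*
2. *The graph of $R_1$- and $R_2$-moves on the contraction-free words for $T$ becomes simply connected when one fills the Peiffer squares and the translates of three families of cycles. These are obtained from the cycles of §5.2 by reversing words and applying Kashiwara operators of type $C$.*

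*Proof.* The Kashiwara operators reduce both statements to $T$ of highest weight. A word of weight $\lambda$ and length $|\lambda|$ has no barred letter. On such words $R_2$ does not apply, and $R_1$ is the mirror image of (1). The symplectic tableaux without barred letters are the ordinary tableaux. Reversing words therefore identifies the complex and the graph with those of a tableau of shape $\lambda$ in $Pl(A_n)$. ∎

### 6.2. Cohomology in all types

Let $\mathfrak g$ be a complex semisimple Lie algebra of rank $l$, with set of dominant weights $P^+$. We also allow $\mathfrak g=\mathfrak{gl}_n$, with $l=n$ and $P^+$ the set of partitions with at most $n$ parts. In each case $P^+$ is the free commutative monoid on fundamental weights $\omega_1,\dots,\omega_l$.

The plactic monoid is $\mathcal P=\bigsqcup_{\lambda\in P^+}B(\lambda)$, where $B(\lambda)$ is the crystal with highest element $u_\lambda$. The product $bb'$ is the image of $b\otimes b'$ under the isomorphism of its connected component with some $B(\lambda)$. For $\mathfrak{sp}_{2n}$ this is $Pl(C_n)$. For $\mathfrak{gl}_n$ it is the opposite of $Pl(A_n)$, which is isomorphic to $Pl(A_n)$ by §2.2. We use two facts from [Ka].

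* **(K1)** The element $u_\lambda\otimes b$ is of highest weight if and only if $\varepsilon_i(b)\le\langle\lambda,\alpha_i^\vee\rangle$ for all $i$.
* **(K2)** The maps $B(\lambda)\to B(\lambda+\mu)$, $b\mapsto bu_\mu$, are injective, with direct limit $B(\infty)$. An element $b\in B(\infty)$ comes from $B(\lambda)$ if and only if $\lambda\in\sum_i\varepsilon_i^*(b)\omega_i+P^+$.

The elements $u_\lambda$ form a submonoid isomorphic to $\mathbb N^l$. Let $S\subseteq\mathbb Z\mathcal P$ be its monoid ring. From now on $\mathbb Z$ is the trivial right module, on which every element of $\mathcal P$ acts by $1$.

**Theorem 6.2.** *The module $\mathbb Z$ has a free $\mathbb Z\mathcal P$-resolution of length $l$ whose $k$-th term has rank $\binom lk$. Moreover:*

1. *for every commutative ring $\Bbbk$, the ring $H^*(\mathcal P;\Bbbk)$ is the exterior algebra on $l$ classes of degree one;*
2. *$H^k(\mathcal P;\mathbb Z\mathcal P)$ vanishes for $k\ne l$, and for $k=l$ it is the free abelian group on $B(\infty)$.*

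*In particular $\mathcal P$ has cohomological dimension $l$.*

*Proof.* Let $Q$ be the Koszul resolution of $\mathbb Z$ over the polynomial ring $S$, built on the elements $u_{\omega_i}-1$. Then $Q\otimes_S\mathbb Z\mathcal P$ is a complex of free right $\mathbb Z\mathcal P$-modules of the stated ranks. Its homology is $\operatorname{Tor}^S(\mathbb Z,\mathbb Z\mathcal P)$.

Put $u=u_{\omega_1}\cdots u_{\omega_l}$. By (K1), for each $b\in\mathcal P$ the element $u^Nb$ is of highest weight when $N$ is large. So $u$ acts locally nilpotently on the left $S$-module $\mathbb Z\mathcal P/S$. Since $u$ acts as the identity on $\mathbb Z$, we get $\operatorname{Tor}^S(\mathbb Z,\mathbb Z\mathcal P/S)=0$. The homology of $Q\otimes_S\mathbb Z\mathcal P$ is thus $\mathbb Z$, placed in degree $0$ and generated by the class of $1$. The augmentation identifies it with the trivial module, so we have the required resolution.

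It follows that restriction $H^*(\mathcal P;N)\to H^*(\mathbb N^l;N)$ is an isomorphism for every right module $N$. Restriction preserves cup products, and $H^*(\mathbb N^l;\Bbbk)$ is an exterior algebra. This gives 1.

By (K2), $\mathbb Z\mathcal P$ is a free right $S$-module with basis indexed by $B(\infty)$. The group $\operatorname{Ext}^k_S(\mathbb Z,S)$ is $\mathbb Z$ for $k=l$ and zero otherwise, and $\operatorname{Ext}_S(\mathbb Z,-)$ commutes with direct sums. This gives 2. ∎

For $\mathfrak{gl}_n$, assertion 1 is the conjecture of [Leb].
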